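\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\NT}{\mathsf{T}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\Nm}{\mathsf{m}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A method for constructing all meromorphic traveling waves of the vector
mKdV equation from Weierstrass elliptic functions and their degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Weierstrass type Gram matrix method is proposed for the $N$--component mKdV
equation $u_t+\alpha|u|^2u_x+\beta(u\cdot u_x)u+u_{xxx}=0$, $\alpha+\beta\ne0$.
It gives three--parameter families of traveling waves whose intensity is a
Weierstrass elliptic function and which do not reduce to scalar waves. Outside
the two integrable cases $\beta=0$ and $\beta=\alpha$, the method is proved to
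give every real traveling wave with a meromorphic profile, for every $N$. Apart
from scalar and circular waves, such profiles occur only when $\beta/\alpha$
equals $5$, $(4-m^2)/(2+m^2)$ or $5(n^2-1)/(n^2+11)$ with integers $m,n$.
Explicit periodic and solitary waves of the non--integrable complex mKdV equation
are obtained.
\end{abstract}

\section{Introduction}
\label{sec-1}
Exact traveling waves are among the few solutions of a nonlinear evolution
equation that can be examined in full detail. They are usually sought by direct
methods, such as the projective Riccati equation method \cite{CM} and expansions
in Jacobi or Weierstrass functions. These methods fix the form of the solution in
advance, so they do not tell us which solutions have been missed.

In Ref.~\cite{S}, Sirendaoreji used four Weierstrass type solutions of the
projective Riccati equations to construct solitary and periodic waves of the
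modified Korteweg--de Vries (mKdV) equation. The invariants used there,
$g_2=p^2q^2/12$ and $g_3=p^3q^3/216$, satisfy $g_2^3=27g_3^2$, so these waves are
elementary functions. The general traveling wave of the scalar equation is given
by a classical elliptic quadrature, and detailed descriptions can be found in
Refs.~\cite{CP,AP,AM}. The problem is much less understood for the vector mKdV
equation
\begin{align}
u_t+\alpha|u|^2u_x+\beta(u\cdot u_x)u+u_{xxx}=0,\qquad u\in\mathbb R^N,\quad
\alpha+\beta\ne0,
\label{pde}
\end{align}
with real $\alpha,\beta$. For $N=1$ this is the equation of Ref.~\cite{S}, up to
scaling, and for $N=2$ it is the complex mKdV equation. The cases $\beta=0$ and
$\beta=\alpha$ are integrable \cite{Hi,SS,SW}. The case $\beta=2\alpha$ describes
lower hybrid waves in a plasma \cite{KSC}, and its breather--like helical
solitons were studied in Ref.~\cite{PS}. The work closest to ours is
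Ref.~\cite{AMW}. There Anco, Mohiuddin and Wolf observed that the traveling wave
equation for $N=2$ cannot in general be integrated explicitly. They classified
the solitary waves and kinks which have a linear phase or the form $a+bf(x-ct)$
with real $f$.

A way to prove that a list of solutions is complete was found by Eremenko
\cite{E}. It combines Nevanlinna theory with the finiteness of the set of Laurent
series at a pole. In Ref.~\cite{ELN} a first integral was used to fix a free
Laurent coefficient, and in Ref.~\cite{CMNW} the Ginzburg--Landau waves with
meromorphic intensity were classified. We use all three ideas. Elliptic waves of
fifth order evolution equations are studied in Ref.~\cite{KS}, and equations
without the finiteness property in Ref.~\cite{D}.

The aim of this paper is to find the traveling waves of Eq.~(\ref{pde}) without
assuming their form. For every $N$ and all $\beta\ne0,\alpha$ we determine all
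real waves whose profile is meromorphic in the complex plane (Theorem~\ref{th1}).
This covers every profile that is rational in exponential, Jacobi, Weierstrass
or theta functions with arguments linear in $x-ct$. Outside an explicit set of
rational values of $\beta/\alpha$, we also determine all waves for which only
$|u|^2$ is meromorphic (Theorem~\ref{th2}). To our knowledge these two
classifications, and the explicit waves (\ref{planar})--(\ref{sol2}), are new.

The method is described in Sec.~\ref{sec-2} and the solutions are constructed in
Sec.~\ref{sec-3}. Their completeness is proved in Sec.~\ref{sec-4}, and
Sec.~\ref{sec-5} contains the conclusions.

\section{Weierstrass type Gram matrix method}
\label{sec-2}
We write $\wp=\wp(\xi-\xi_0,g_2,g_3)$ for any nonconstant solution of
\begin{align*}
\wp'^2=f(\wp)=4\wp^3-g_2\wp-g_3,
\end{align*}
where $f$ may have multiple roots. It is real and finite on the whole real axis
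exactly when $f$ has real roots $e_3<e_2\le e_1$ and $\wp$ takes its values in
$[e_3,e_2]$ there. If $e_1=e_2=\lambda^2/3$, then up to a shift of $\xi$
\begin{align}
\wp=\lambda^2\left(\tfrac13-\sech^2\lambda\xi\right).
\label{conv}
\end{align}
Put
\begin{align*}
\kappa=\frac{6\beta}{\alpha+\beta},\qquad \varepsilon=\sgn(\alpha+\beta),\qquad
\langle X,Y\rangle=-\frac{\alpha+\beta}{6}\,X\cdot Y.
\end{align*}
\emph{Throughout the paper $\kappa\ne0,3$}, that is, $\beta\ne0,\alpha$. For
$\kappa\ne5$ we also put $\rho=10/(5-\kappa)$, so that $\kappa\rho=5\rho-10$.

A \emph{wave} is a real solution $u=U(\xi)$, $\xi=x-ct$, of Eq.~(\ref{pde})
defined for all real $\xi$. We call $r=\langle U,U\rangle$ its \emph{intensity}.
A wave satisfies
\begin{align}
U'''+PU'+QU=0,\qquad P=(\kappa-6)r-c,\qquad Q=-\frac\kappa2r'.
\label{lin}
\end{align}
For given $r$ this equation is linear, so the span of $U,U',U''$ does not depend
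on $\xi$. The wave is called \emph{collinear}, \emph{planar} or \emph{spatial} if
this span has dimension at most one, two or three, respectively.

By (\ref{lin}), the Gram matrix $G_{ij}=\langle U^{(i)},U^{(j)}\rangle$,
$0\le i,j\le2$, satisfies
\begin{align}
\left\{\begin{aligned}
&G_{00}'=2G_{01},\qquad G_{01}'=G_{11}+G_{02},\qquad G_{11}'=2G_{12},\\
&G_{12}'=G_{22}-PG_{11}-QG_{01},\\
&G_{02}'=G_{12}-PG_{01}-QG_{00},\qquad G_{22}'=-2PG_{12}-2QG_{02}.
\end{aligned}\right.
\label{sys}
\end{align}
With $S=G_{11}$, the first four equations say that
\begin{align}
G=\begin{pmatrix}
r&r'/2&r''/2-S\\ r'/2&S&S'/2\\ r''/2-S&S'/2&S''/2+PS+Qr'/2
\end{pmatrix}.
\label{gram}
\end{align}
The fifth equation is $3S'=r'''+Pr'+2Qr$, and it integrates to
\begin{align}
3S=r''-3r^2-cr+h
\label{S}
\end{align}
with a constant $h$. The sixth equation becomes
\begin{align}
S'''+4PS'+4(\kappa-3)r'S-2\kappa r'r''=0.
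\label{sixth}
\end{align}
Inserting (\ref{S}) into (\ref{sixth}) and integrating once, we obtain
\begin{align}
&r''''+(4\kappa-30)rr''-3\kappa r'^2+12(5-\kappa)r^3\nonumber\\
&\qquad-5cr''+(30-4\kappa)cr^2+4\left[c^2+(\kappa-3)h\right]r=k,
\label{ode}
\end{align}
where $k$ is a constant. Nothing is lost in this reduction.

\begin{lemma}\label{lem1}
Let $c,h,k$ be real, let $r$ be a real solution of (\ref{ode}) on $\mathbb R$,
and define $G$ by (\ref{gram}) and (\ref{S}). Then $G$ is the Gram matrix of a
wave of speed $c$ if and only if, at one point, $-\varepsilon G$ is positive
semidefinite of rank at most $N$. The wave is unique up to an orthogonal
transformation.
\end{lemma}
\begin{proof}
The condition says that there are initial vectors $U,U',U''\in\mathbb R^N$ with
the given Gram matrix. They are unique up to an orthogonal transformation. Solve
the linear equation (\ref{lin}) with these data. The Gram matrix of the solution
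and $G$ both satisfy the linear system (\ref{sys}), so they coincide. In
particular $\langle U,U\rangle=r$.
\end{proof}

We shall need the minors
\begin{align*}
\Delta=\det G,\qquad W=rS-\tfrac14r'^2,\qquad H=G_{00}G_{22}-G_{02}^2,
\end{align*}
which are polynomials in $r$ and its derivatives. Since (\ref{lin}) has no $U''$
term, $\Delta$ is constant. The bivector $J=U\wedge U'$ satisfies
\begin{align}
J'''+PJ'+\tfrac32(\kappa-4)r'J=0,
\label{adj}
\end{align}
and $W=\langle J,J\rangle$, $H=\langle J',J'\rangle$ in the induced form. The
fifth Gram equation for (\ref{adj}) and Jacobi's identity for the minors of $G$
give
\begin{align}
3H'=W'''+PW'+3(\kappa-4)r'W,\qquad WH=\Delta r+\tfrac14W'^2.
\label{WH}
\end{align}

The method consists of four steps.\par
{\em Step 1:} Replace the vector equation (\ref{lin}) by the scalar equation
(\ref{ode}).\par
{\em Step 2:} Substitute $r=a\wp+b$ into (\ref{ode}). The coefficients of
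$\wp^3,\wp^2,\wp,1$ determine $a,b,h,k$ in turn, and $c,g_2,g_3$ remain
free.\par
{\em Step 3:} Test the sign of $G$ at one point and recover $U$ by
Lemma~\ref{lem1}.\par
{\em Step 4:} Let $e_2\to e_1$ and use (\ref{conv}) to obtain the degenerate
waves.

\section{Solutions of the vector mKdV equation}
\label{sec-3}
We list the classical waves first and then apply the method. In Step 2 we use
$\wp''=6\wp^2-g_2/2$ and $\wp''''=120\wp^3-18g_2\wp-12g_3$. The coefficient of
$\wp^3$ gives
\begin{align}
(a-1)\left[(5-\kappa)a-10\right]=0.
\label{lead}
\end{align}

(1) \emph{Collinear and circular waves.} A collinear wave has $r=\phi^2$, where
$\phi$ is real or purely imaginary and $\phi'^2=\phi^4+c\phi^2+2A\phi+h$ with a
constant $A$. Here $S=\phi'^2$ and $W=0$. Up to sign, the nonconstant solutions
are given by the classical formula
\begin{align}
\phi=\frac{\wp'-A/2}{2\wp+c/3},\qquad g_2=h+\frac{c^2}{12},\qquad
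g_3=\frac{ch}6-\frac{c^3}{216}-\frac{A^2}4.
\label{scalar}
\end{align}
The waves of Ref.~\cite{S} are elementary cases of (\ref{scalar}).

A wave of constant intensity is called \emph{circular}. By (\ref{lin}) it is
constant or has the form $U_0+U_1\cos\sqrt P\xi+U_2\sin\sqrt P\xi$, with mutually
orthogonal $U_0,U_1,U_2$ and $|U_1|=|U_2|$.

(2) \emph{Family I.} The root $a=1$ of (\ref{lead}) gives
\begin{align}
r=\wp-\frac c3,\qquad h=\frac{c^2}3-\frac{g_2}4.
\label{famI}
\end{align}
Then $S=r^2+cr+h$ and $W=-f(c/3)/4$. Since $W$ is constant, (\ref{WH}) gives
$\Delta=(\kappa-4)W^2$. By Lemma~\ref{lem1}, a non--collinear wave exists exactly
when $W>0$, $\varepsilon r<0$, $\varepsilon\Delta\le0$ and $N$ is at least the
rank of $G$. The three inequalities mean that
\begin{align*}
\varepsilon=1,\ \kappa\le4,\ 3e_2<c<3e_1\qquad\text{or}\qquad
\varepsilon=-1,\ \kappa\ge4,\ c<3e_3.
\end{align*}
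These waves are bounded, and they are spatial for $\kappa\ne4$. For $\kappa=4$
they are the classical planar orbits in a central quartic potential. When
$\varepsilon=-1$, formula (\ref{conv}) gives waves with the dark intensity
$r=(\lambda^2-c)/3-\lambda^2\sech^2\lambda\xi$, $c<-2\lambda^2$.

(3) \emph{Family II.} For $\kappa\ne5,-15/2$, the root $a=\rho$ gives
\begin{align}
&r=\rho\wp+b,\qquad b=-\frac{5(\rho+1)c}{6(2\kappa+15)},\label{famII}\\
&4(\kappa-3)h=(28-20\rho)g_2-36(5-\kappa)b^2-4(15-2\kappa)cb-4c^2.\label{hII}
\end{align}
This family contains bounded spatial waves for an open set of $(c,g_2,g_3)$
whenever $3<\kappa<5$, $\kappa\ne75/17$, $\varepsilon=\sgn(75-17\kappa)$ and
$N\ge3$. To see this, take the limit $e_2=e_3=-1/12$, in which $\wp=-1/12$ and
$g_2=1/12$. Then $r,S,P$ are constants, $P$ may be used as a parameter in place
of $c$, and
\begin{align*}
r=\frac{5\left[(15-\kappa)P-2\kappa-15\right]}{\kappa(75-17\kappa)},\qquad
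S=\frac{\kappa(4P-1)(4P-9)}{4(\kappa-3)(75-17\kappa)}.
\end{align*}
The leading minors of $G$ are $r$, $rS$ and $S^2(Pr-S)$. For $P$ slightly larger
than $1/4$ we have $\varepsilon r<0$ and $0<S/r<P$, so $-\varepsilon G$ is
positive definite. It remains so when $e_2$ and $e_3$ are slightly separated.

(4) \emph{Family III.} For $\kappa=5$ the root $\rho$ is infinite, and an
elementary family takes the place of family II. Define $\delta$ by
$h=-5\delta-27c^2/100$ and put
\begin{align*}
\Theta=r''-\tfrac25cr+\delta.
\end{align*}
The derivative of (\ref{ode}) is then
\begin{align}
\Theta'''-\tfrac{23}5c\,\Theta'=10r\Theta'+40r'\Theta.
\label{theta}
\end{align}
Hence every nonconstant solution of
\begin{align}
r''=\tfrac25cr-\delta
\label{famIII}
\end{align}
solves (\ref{ode}) for some $k$. For example, take $c=-10$ and $r=3+a\cos2\xi$.
At $a=0$ we have $S=12$, $P=7$ and $G>0$. So small $a$ gives spatial waves with
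$\varepsilon=-1$.

(5) \emph{Explicit waves of the complex mKdV equation.} Let $N=2$,
$\alpha=2\varepsilon$ and $\beta=4\varepsilon$. For $\psi=u_1+iu_2$,
Eq.~(\ref{pde}) becomes the equation of Ref.~\cite{KSC},
\begin{align}
\psi_t+2\varepsilon\left(|\psi|^2\psi\right)_x+\psi_{xxx}=0.
\label{ksc}
\end{align}
Now $\kappa=4$ and $r=-\varepsilon|\psi|^2$, and (\ref{lin}) says that $U''-VU$
is constant, where $V=2r+c$. Writing $c=-69p$, family II has $r=10\wp+55p/2$ and
$V=20\wp-14p$. Differentiation shows that $X''-VX=K$, where
\begin{align*}
X=\wp^2+p\wp+\frac{14p^2-3g_2}{20},\qquad K=\frac{49p^3-13pg_2-10g_3}{5}.
\end{align*}
Let $\{e,\tilde e\}=\{e_1,e_2\}$, and choose $d$ and $p$ so that
\begin{align*}
28d^2-8ed-8e^2-g_2=0,\qquad p=\frac e2-d.
\end{align*}
The two roots $d$ are real and distinct. The Lam\'e polynomial of order four
\begin{align*}
Y=(\wp-d)\sqrt{(\wp-e_3)(\tilde e-\wp)},
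\end{align*}
continued analytically through its zeros, is then real and satisfies $Y''=VY$.

Let $\mathcal DF=F'''-4VF'-2V'F$. We have $\mathcal D(X^2)=6KX'$,
$\mathcal D(Y^2)=0$ and $\mathcal Dr=-540X'$. Hence $X^2+Y^2+Kr/90$ lies in the
kernel of $\mathcal D$. It is a polynomial in $\wp$ of degree at most three,
while the exponents of $\mathcal D$ at a pole are $-8,1,10$. It therefore
vanishes. In particular $K\ne0$, and
\begin{align}
\psi=\sqrt{90/|K|}\,(X+iY),\qquad \xi=x+69pt,
\label{planar}
\end{align}
solves (\ref{ksc}) with $\varepsilon=\sgn K$. The choices of $e$ and $d$ give
four two--parameter families of periodic waves.

At $e_1=e_2=1/3$ we find $(d,K)=(1/3,\,9/8)$ or $(-5/21,\,-9/56)$. By continuity,
the larger root $d$ always gives $\varepsilon=1$ and the smaller one gives
$\varepsilon=-1$. Put $\eta=\lambda(x-ct)$ and $q=\sech^2\eta$. By (\ref{conv}),
the waves (\ref{planar}) degenerate to the solitary waves
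\begin{align}
\psi&=\frac{\sqrt5\,\lambda}{2}\left[8q^2-4q-1\pm8iq\sech\eta\tanh\eta\right],
\label{sol1}\\
\psi&=\sqrt{\frac5{28}}\,\lambda\left[56q^2-60q+9\pm8i(7q-4)\sech\eta\tanh\eta\right].
\label{sol2}
\end{align}
In (\ref{sol1}), $\varepsilon=1$, $c=\frac{23}2\lambda^2$ and
$|\psi|^2=\lambda^2(\frac54+10q)$. In (\ref{sol2}), $\varepsilon=-1$,
$c=-\frac{391}{14}\lambda^2$ and $|\psi|^2=\lambda^2(\frac{405}{28}-10q)$. They
are a bright and a dark wave on a nonzero background, and neither has one of the
forms classified in Ref.~\cite{AMW}.

\section{Completeness of the solutions}
\label{sec-4}
A function on $\mathbb R$ is called meromorphic if it extends meromorphically to
$\mathbb C$. Near a pole $\xi_*$ we write $z=\xi-\xi_*$.

Comparing orders in (\ref{ode}) shows that every pole of $r$ is double. For
$\kappa=5$ one uses that a pole of order $l>2$ would require
$10l(l+1)+15l^2=0$. The leading coefficient satisfies (\ref{lead}). We say that
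the pole has \emph{type I} if $r\sim z^{-2}$, and \emph{type II} if
$r\sim\rho z^{-2}$ with $\rho\ne1$. It is a regular singular point of
(\ref{lin}), with the exponents
\begin{align}
-1,\ \ 2\pm\sqrt{4-\kappa}\quad\text{(type I)},\qquad
5,\ \ -1\pm\sqrt{\rho-1}\quad\text{(type II)}.
\label{expo}
\end{align}

\begin{theorem}\label{th1}
Let $\kappa\ne0,3$, and let $U$ be a wave that is neither collinear nor circular.
If $U$ is meromorphic, then one of the following holds, with integers $m,n$:
\begin{itemize}
\item[(a)] $\kappa=4-m^2$, where $m=0$ or $m\ge3$, and $r$ belongs to family I;
\item[(b)] $\kappa=5(n^2-1)/(n^2+1)$, where $n\ge3$, and $r$ belongs to family II;
\item[(c)] $\kappa=5$ and $r$ belongs to family III.
\end{itemize}
Conversely, the waves in (c) are entire. The waves in (a) with $m$ even, those in
(b) with $n$ odd, and all planar waves in (a) and (b) are meromorphic. Each
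remaining wave in (a) or (b) is meromorphic if and only if its three exponents
(\ref{expo}) are distinct and the Frobenius solution for the middle one has no
logarithm.
\end{theorem}

The absence of this logarithm is one polynomial condition on $c,g_2,g_3$. For
the second theorem we introduce the set of rational numbers
\begin{align*}
\mathcal E=\Big\{5,-\frac94\Big\}\cup\left\{4-m^2:m=3,4,\dots\right\}\cup
\Big\{5\,\frac{j^2-3j-10}{j^2-3j+10}:j=1,2,\dots\Big\}.
\end{align*}
It contains $0$, $3$ and $15/4$, but not $4$.

\begin{theorem}\label{th2}
Let $\kappa\notin\mathcal E$. A wave has meromorphic intensity if and only if it
is collinear, is circular, or has its intensity in family I or family II.
\end{theorem}

We first treat intensities with poles of one type, then exclude poles of both
types, and finally consider entire intensities. In the lemmas, $r$ is the
nonconstant meromorphic intensity of a wave.

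Insert $r=\sum_{j\ge0}a_jz^{j-2}$ into (\ref{ode}). For $j\ge1$, the coefficient
of $z^{j-6}$ expresses $\chi(j)a_j$ as a polynomial in
$a_0,\dots,a_{j-1},c,h$, with $k$ entering only at $j=6$. For the two types,
\begin{align*}
\chi_{\rm I}(j)&=(j+1)(j-3)\left[(j-6)^2-4(4-\kappa)\right],\\
\chi_{\rm II}(j)&=(j+1)(j-12)\left[j(j-3)-10(\rho-1)\right].
\end{align*}
The third part of $\mathcal E$ consists of the $\kappa$ for which the last factor
of $\chi_{\rm II}$ has a positive integer root.

We write $\NT(R,\cdot)$, $\NN(R,\cdot)$, $\Nm(R,\cdot)$ for the Nevanlinna
functions. Estimates involving them hold as $R\to\infty$ outside a set of finite
measure. A \emph{differential polynomial} is a polynomial in $r,r',\dots$ with
constant coefficients. We use Clunie's lemma \cite{L} in this form: if $r$ is
transcendental and $r^3$ equals a differential polynomial of degree at most two,
then $\Nm(R,r)=o(\NT(R,r))$.

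\begin{lemma}\label{lem2}
Let $\kappa\ne5$. Then $r$ has a pole, and a differential polynomial $F$ which is
regular and zero at every pole of $r$ vanishes identically.
\end{lemma}
\begin{proof}
Let $r$ be transcendental. Clunie's lemma applies to (\ref{ode}), so $r$ has
poles. With the lemma on the logarithmic derivative it gives
\begin{align}
\Nm(R,F)=o(\NT(R,r))
\label{small}
\end{align}
for every differential polynomial $F$. Our $F$ is entire. If $F\not\equiv0$, then
$\NN(R,r)\le2\NN(R,1/F)=o(\NT(R,r))$, which is impossible.

If $r$ is rational, it is finite at infinity, since otherwise the term $r^3$ in
(\ref{ode}) could not cancel. So $r$ has a pole, and $F$ is bounded and entire
with a zero.
\end{proof}

\begin{lemma}\label{lem3}
Let $\kappa\ne5,-9/4,15/4$. At a pole of type I, $W$ is regular and $W'=0$. If all
poles have type I, then the wave is collinear or $r$ belongs to family I.
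\end{lemma}
\begin{proof}
Here $\chi_{\rm I}(j)\ne0$ for $j=1,2,4,5,7$. The function (\ref{scalar}), with
complex $A$ and with its pole at $\xi_*$, gives a solution
$\phi^2=z^{-2}-c/3+Az/2+\cdots$ of (\ref{ode}). It has the same $c,h$ as $r$,
some value of $k$, and $W=0$. Choose $A=2a_3$. Then the coefficients of $r$ and
$\phi^2$ agree up to $a_5$. In the equation for $a_7$, the coefficient $a_6$ is
multiplied by $a_1=0$, so the coefficients $a_7$ agree too. Thus
$r=\phi^2+\gamma z^4+O(z^6)$ for some $\gamma$. By (\ref{S}),
$S=\phi'^2+2\gamma z^2+O(z^4)$, and therefore
\begin{align*}
W=7\gamma+O(z^2).
\end{align*}

If all poles have type I, Lemma~\ref{lem2} with $F=W'$ shows that $W$ is a
constant $w$. If $w=0$, then $U\wedge U'=0$ and the wave is collinear. Let
$w\ne0$, and now put $\phi=\sqrt r$ on an interval where $rr'\ne0$. Then
$S=\phi'^2+w/\phi^2$, and (\ref{S}) integrates to
\begin{align*}
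\phi'^2+w/\phi^2=S=\phi^4+c\phi^2+2A\phi+h
\end{align*}
with a constant $A$. On substitution, the left side of (\ref{sixth}) reduces to
$-6Aw\phi'/\phi^4$. Hence $A=0$ and $r'^2=4(r^3+cr^2+hr-w)$, which is
(\ref{famI}).
\end{proof}

\begin{lemma}\label{lem4}
Let $\kappa\ne5$ and $\chi_{\rm II}(j)\ne0$ for $j=1,2,3,4$. If all poles have
type II, then $r$ belongs to family II.
\end{lemma}
\begin{proof}
The assumption implies $\kappa\ne-15/2$ and $28-20\rho\ne0$. Define $b$ by
(\ref{famII}), let $\tilde g_2$ be the value of $g_2$ determined by (\ref{hII}),
and put
\begin{align}
\Phi=r''-\frac6\rho(r-b)^2+\frac{\rho\tilde g_2}2.
\label{Phi}
\end{align}
For any $\tilde g_3$, the function $\tilde r=\rho\wp(z,\tilde g_2,\tilde g_3)+b$
solves (\ref{ode}) with the same $c,h$ and makes (\ref{Phi}) vanish. At a pole of
type II the recursion gives $r-\tilde r=O(z^3)$, so $\Phi=O(z)$. By
Lemma~\ref{lem2}, $\Phi\equiv0$, and this integrates to (\ref{famII}).
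\end{proof}

\begin{lemma}\label{lem5}
If $\kappa\notin\mathcal E$, then $r$ cannot have poles of both types.
\end{lemma}
\begin{proof}
Suppose that it has, and let $\xi_0$ be a pole of type II.

(i) \emph{The Laurent series of type II is unique.} The only positive integer
root of $\chi_{\rm II}$ is $12$. Give $r^{(i)},c,h$ the weights $i+2,2,4$. Then
$\Delta$ has weight $12$, so it equals $Ca_{12}$ plus a polynomial in $c,h$ and
the earlier coefficients. Here $C$ is the first variation of $\Delta$ at
$r=\rho z^{-2}$, $c=h=0$, in the direction $z^{10}$. At $z=1$ the adjugate of $G$
is $\rho^2(1-\rho)\mathbf v\mathbf v^T$ with $\mathbf v=(2-\rho,3,1)^T$, and the
variation of $G$ is
\begin{align*}
\dot G=\begin{pmatrix}
1&5&15+2\rho\\ 5&30-2\rho&120-8\rho\\ 15+2\rho&120-8\rho&3\rho^2-8\rho+420
\end{pmatrix}.
\end{align*}
Hence $C=\rho^2(1-\rho)\mathbf v^T\dot G\mathbf v=26\rho^2(1-\rho)(59-5\rho)$.
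The values $\rho=1$ and $\rho=59/5$ correspond to $j=3$ and $j=12$ in
$\mathcal E$, so $C\ne0$. The series is therefore determined by $c,h,k,\Delta$.

Translations and reflections of $\xi$ preserve these constants. It follows that
$r$ is even about $\xi_0$, and that the poles of type II form the set
$\xi_0+\Lambda$, where $\Lambda$ is the group of periods of $r$.

(ii) \emph{Reduction to rational functions.} Let $s$ be the Weierstrass function
with pole set $\xi_0+\Lambda$, and write $s'^2=f(s)$. If
$\Lambda=(2\pi i/\mu)\mathbb Z$ or $\Lambda=\{0\}$, this means
$s=\mu^2/12+\mu^2/(4\sinh^2(\mu z/2))$ or $s=z^{-2}$, with $z=\xi-\xi_0$. We
claim that $r$ is rational in $s$. This is clear if $\Lambda$ has rank two.

At poles of type II we have $W\sim\rho^2(1-\rho)z^{-6}$. By Lemma~\ref{lem3},
$W'$ has no other poles and vanishes at all poles of type I. If $r$ is
transcendental, (\ref{small}) and the first main theorem for $W'$ now give
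$\NT(R,r)=O(\NN(R,W))$.

In rank zero this is $O(\log R)$, so $r$ must be rational. In rank one it is
$O(R)$, so $r$ is rational in $e^{\mu z}$. Indeed, otherwise Picard's theorem
would give a value taken infinitely often in a period strip, and
$\NT(R,r)/R\to\infty$. Evenness now proves the claim.

Because of the term $r^3$ in (\ref{ode}), $r$ is finite at $z=\infty$ in rank
zero, and at $e^{\mu z}=0,\infty$ in rank one. So are its derivatives. In all
cases, therefore, $W$ is a cubic polynomial in $s$.

(iii) \emph{The poles of type I.} Let $\xi_1$ be such a pole and $s_1=s(\xi_1)$.
Suppose that $f(s_1)=0$. Then $r$ is even about $\xi_1$. Compare it with the
solution (\ref{famI}) that has a pole at $\xi_1$, the same $c,h$, and $g_3$
chosen to give the same $a_6$. The coefficients agree up to $a_6$, so the
constants $k$ agree. Since $\kappa\notin\mathcal E$, $\chi_{\rm I}$ has no even
root $j\ge8$. Thus the two functions coincide, and $r$ has no pole of type II, a
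contradiction.

Hence $f(s_1)\ne0$. As $r=z^{-2}+O(1)$ at $\xi_1$, the principal part of $r$ at
$s_1$ is
\begin{align}
\frac{f(s_1)}{(s-s_1)^2}+\frac{f_s(s_1)}{2(s-s_1)}.
\label{pp}
\end{align}
By Lemma~\ref{lem3}, $W_s(s_1)=0$, so $s_1$ takes at most two values. Expanding
(\ref{WH}) at $\xi_1$, we also get
\begin{align}
H=(\kappa-4)W(\xi_1)z^{-2}+O(1),\qquad \Delta=(\kappa-4)W(\xi_1)^2.
\label{local}
\end{align}

(iv) \emph{Two values of $s_1$ are impossible.} First let $\kappa=4$. By
(\ref{local}), $\Delta=0$ and $H$ is a polynomial in $s$, of degree at most four
since $H$ has weight eight. The wave is planar, so by (\ref{adj}) $H$ is a
constant multiple of $y^2$, where $y''=(2r+c)y$. Also $H\not\equiv0$, because $W$
is not constant. At a pole of type I the exponents of $y$ are $-1$ and $2$. As
$H$ is regular there, it has a zero of order four at $s_1$. This allows only one
value.

Now let $\kappa\ne4$ and suppose that there are two values. After a complex
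scaling of $\xi$, with $r$ and the constants scaled by their weights, and a shift
of $s$, they are $\pm1$ and $f$ still has leading coefficient $4$. The two
critical values of the cubic $W$ are distinct, and by (\ref{local}) they have
equal squares. So $W$ is a multiple of $s^3-3s$. Eqs.~(\ref{WH}) are preserved by
$(W,H,\Delta)\mapsto(\gamma W,\gamma H,\gamma^2\Delta)$, so in them we may take
$W=s^3-3s$ and $\Delta=4(\kappa-4)$.

Put $v=s^2-1$ and write the odd part of $f$ as $s(4v+a)$. By (\ref{pp}) and the
second equation in (\ref{WH}), the odd part of $r$ and the even part of $H$, as
functions of $s$, are
\begin{align*}
r_{\rm o}=s\Big(\rho+\frac{8+a}v+\frac{4a}{v^2}\Big),\qquad
H_{\rm e}=\frac{4(\kappa-4)r_{\rm o}/s+9v^3+\frac94av^2}{v-2}.
\end{align*}
The even part of $W''=W_{ss}f+W_sf_s/2$ is $42v^2+(36+\frac{15}2a)v+6a$. Divide
the first equation in (\ref{WH}) by $s'$, take its odd part, divide by $s$ and
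expand at $v=\infty$. This gives
\begin{align*}
108v+108+\tfrac{27}2a={}&168v+72+15a+3(\kappa-6)\Big(\rho v+8+a+\frac{4a}v\Big)\\
&+3(\kappa-4)\Big(\rho v-2\rho-8-a-\frac{12a}v\Big)+O(v^{-2}).
\end{align*}
The coefficient of $1/v$ gives $24(3-\kappa)a=0$, so $a=0$. The constant terms
then give
\begin{align*}
36=24(\kappa-6)-6(\kappa-4)(\rho+4).
\end{align*}
Since $H$ has no pole at $v=2$, we also have $(\kappa-4)(\rho+4)=-18$. Together
these force $\kappa=3$, which is excluded.

(v) \emph{One value of $s_1$ is impossible.} Put $\sigma=s-s_1$ and
$f=4\sigma^3+f_2\sigma^2+f_1\sigma+f_0$, where $f_2=12s_1$ and $f_0\ne0$. Take
$\Phi$ and $\tilde r$ as in the proof of Lemma~\ref{lem4}, and choose
$\tilde g_3$ so that $r$ and $\tilde r$ have the same $a_6$ at $\xi_0$. Then they
have the same $k$, so $r-\tilde r=O(z^{10})$ and $\Phi=O(z^8)=O(\sigma^{-4})$ at
$\xi_0$.

The only pole of $\Phi$ is at $\sigma=0$, where
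$\Phi=6(1-1/\rho)z^{-4}+O(z^{-2})$. Hence $\Phi$ is a nonzero multiple of
$\sigma^{-4}$, and the absence of a term $z^{-3}$ gives $f_1=0$. By (\ref{pp}),
$r=\rho\sigma+b+b_1+f_0/\sigma^2$ with a constant $b_1$. Substituting into
(\ref{Phi}), we find
\begin{align*}
\Phi=6\Big(1-\frac1\rho\Big)\frac{f_0^2}{\sigma^4}
+\Big(4f_2-\frac{12b_1}\rho\Big)\frac{f_0}{\sigma^2}
+(\rho f_2-12b_1)\sigma+{\rm const}.
\end{align*}
The two middle terms must vanish, so $f_2=b_1=0$. Thus $\sigma=s$ and
$s'^2=4s^3+f_0$.

Since $r$ is real on $\mathbb R$, the set $\xi_0+\Lambda$ is invariant under
conjugation, and so $s$ is real on $\mathbb R$. The cubic $4s^3+f_0$ has only one
real root. Therefore $s$ has a real pole, and so does $r$. This contradicts the
definition of a wave.
\end{proof}

\begin{lemma}\label{lem6}
If $\kappa=5$ and $r$ is entire, then $r$ belongs to family III.
\end{lemma}
\begin{proof}
We first show that $r$ has order at most one. Let $r$ be transcendental, with
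central index $\nu$. By Wiman--Valiron theory \cite{L}, at the points of maximum
modulus on $|\xi|=R$ we have $r^{(j)}/r\sim(\nu/\xi)^j$ and
$\nu\le(\log|r|)^2$, for $R$ outside a set of finite logarithmic measure.
Dividing (\ref{ode}) by $r^2$ gives $(25+o(1))(\nu/\xi)^2=10c+o(1)$. So
$\nu=O(R)$, as required.

Suppose that $\Theta\not\equiv0$. By Gundersen's estimate \cite{Gu}, a nonzero
entire function $g$ of order at most one satisfies $|g^{(j)}/g|\le|\xi|$,
$1\le j\le3$, far out on almost every ray from the origin. Take a ray on which
this holds for both $r$ and $\Theta$. By the definition of $\Theta$ and by
(\ref{theta}),
\begin{align*}
\Theta=O(|\xi r|+1),\qquad
\frac{(r^4\Theta)'}{r^4\Theta}
=\frac{\Theta'''-\frac{23}5c\,\Theta'}{10r\Theta}=O(|\xi/r|).
\end{align*}
Where $|r|\le|\xi|^3$, we have $\Theta=O(|\xi|^4)$ and
$r^4\Theta=O(|\xi|^{16})$. On an interval where $|r|>|\xi|^3$, the logarithmic
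derivative of $r^4\Theta$ is $O(|\xi|^{-2})$, which is integrable. So the bound
$r^4\Theta=O(|\xi|^{16})$ persists, and again $\Theta=O(|\xi|^4)$.

By the Phragm\'en--Lindel\"of principle, $\Theta$ is a polynomial. Then
(\ref{theta}) is a first order linear equation for $r$ whose solutions grow at
most polynomially, so $r$ is a polynomial. The right side of (\ref{theta}) has
degree exactly $\deg r+\deg\Theta-1$, and the left side has lower degree or is
zero. This contradiction proves (\ref{famIII}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
The listed intensities are meromorphic. Conversely, a nonconstant meromorphic
intensity has poles by Lemma~\ref{lem2}. They are all of one type by
Lemma~\ref{lem5}, and Lemma~\ref{lem3} or Lemma~\ref{lem4} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $U$ be meromorphic. If $r$ is entire, Lemmas~\ref{lem2} and~\ref{lem6} give
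(c). Suppose that $r$ has poles. The components of $U$ span at least two
independent meromorphic solutions of (\ref{lin}). So at each pole two of the
exponents (\ref{expo}) are integers, and so is the third, since their sum is $3$.

A pole of type I therefore requires $\kappa=4-m^2$. A pole of type II requires
$\rho=n^2+1$, that is, $\kappa=5(n^2-1)/(n^2+1)$. Since $\kappa\ne0,3$ and
$\rho\ne1$ at a pole of type II, we have $m\ne1,2$ and $n\ge3$. The first values
of $\kappa$ are at most $4$ and the second are at least $4$. So both types could
occur together only for $\kappa=4$, and this is excluded by Lemma~\ref{lem5}. Now
Lemma~\ref{lem3} gives (a), and Lemma~\ref{lem4} gives (b).

For the converse, in case (c) the linear equation (\ref{lin}) has entire
coefficients. In cases (a) and (b), regard $U$ as a function with values in
$\mathbb R^\ell$, where $\ell\in\{2,3\}$ is the rank of $G$. Continue $U$ around
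a pole of $r$. The matrix $G$ is single--valued, and its row space is that of
the $\ell\times3$ matrix $(U,U',U'')$. So $U$ returns as $MU$, where $M$ is a
constant complex matrix with $M^TM=I$.

The exponents are integers, so $M$ is unipotent. Then $\log M$ is skew--symmetric
and nilpotent, and $M-I$ has the same rank as $\log M$. This rank is even and
less than $\ell$. Hence $M=I$ if $\ell=2$. If $\ell=3$, then $M=I$ as soon as
(\ref{lin}) has two independent solutions without logarithms.

Eq.~(\ref{lin}) is invariant under $z\mapsto-z$, so its Frobenius series proceed
in steps of two. If $m$ is even or $n$ is odd, both parities occur among the
exponents, and the largest exponent of each parity gives a solution without
logarithms. In the remaining cases the stated condition gives two such solutions,
for the largest and the middle exponent. It is also necessary, because a
three--dimensional space of meromorphic solutions contains solutions of three
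distinct orders. Finally, a single--valued solution at a regular singular point
is meromorphic there.
\end{proof}

The spatial waves with $m$ even or $n$ odd can be written with one quadrature.
Put $l=(m-2)/2$ or $l=(n+1)/2$, so that $-2l$ is an exponent. The operator in
(\ref{lin}), divided by $\wp'$, maps the polynomials in $\wp$ of degree at most
$l$ to those of degree less than $l$. So it annihilates a real polynomial
$X(\wp)\ne0$, which is proportional to the component of $U$ along some axis. In
suitable coordinates $U=(\gamma X,B\cos\theta,B\sin\theta)$, where
\begin{align*}
&\gamma^{-2}=-\frac{\alpha+\beta}6\,(X,X',X'')\,G^{-1}(X,X',X'')^T,\\
&B^2=-\frac{6r}{\alpha+\beta}-\gamma^2X^2,\qquad
B^2\theta'^2=-\frac{6S}{\alpha+\beta}-\gamma^2X'^2-B'^2.
\end{align*}

\section{Conclusions}
\label{sec-5}
The Gram matrix reduces the traveling wave problem for the vector mKdV equation,
with any number of components, to the single equation (\ref{ode}). We close with
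three remarks.\par
(1)\,The method contains the scalar waves of Ref.~\cite{S} as collinear cases,
and it adds planar and spatial waves with Weierstrass intensities. The profiles
in Theorem~\ref{th1}(b) have poles of order $n+1$, which can be arbitrarily
large, whereas scalar waves have only simple poles. An expansion truncated by the
usual homogeneous balance therefore misses them.\par
(2)\,For $\beta\ne0,\alpha$, no other method can produce a further real wave that
is regular on the real axis and has a meromorphic profile. Such a wave is
collinear or circular unless $\beta/\alpha$ equals $5$, $(4-m^2)/(2+m^2)$ or
$5(n^2-1)/(n^2+11)$.\par
(3)\,For $\kappa\in\mathcal E$ we have not classified the waves with meromorphic
intensity and a branched profile. Some exception is to be expected. For
$\beta/\alpha=5/3$, that is $\kappa=15/4$, the shift $y=r+c/3$ turns (\ref{ode})
into $y''''=15yy''+\frac{45}4y'^2-15y^3+c_1y+c_0$. This is the stationary
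Kaup--Kupershmidt equation, which is solved by hyperelliptic functions of genus
two \cite{Co}. Waves with a time--dependent carrier phase and the stability of
the waves found here are not treated.

\end{document}
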